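# Two-Loop Gravitational Corrections to Scalar Theories with Broken or Unbroken Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ real scalar fields with an arbitrary potential, coupled to Einstein gravity as an effective field theory. We derive the renormalization group flow of the scalar sector through two loops at first order in Newton's constant. The result is a closed, gauge-independent formula. At this order, graviton loops have no on-shell divergence at one loop, but they do at two loops, and one of the new terms has a scheme-independent coefficient. For the O($N$) model we obtain the two-loop gravitational terms in the beta functions of all scalar couplings through dimension six. These hold equally in the broken phase, where the inconsistency reported by Chang, Hou and Sun is due to an omitted sextic counterterm.

## I. Introduction

Einstein gravity coupled to scalar matter needs new counterterms already at one loop [1]. Below the Planck scale it is nevertheless predictive, because only finitely many counterterms enter at each order in $\kappa^2=32\pi G_N$ [2].

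Robinson and Wilczek proposed that gravitons modify the running of gauge couplings [3], and Pietrykowski showed that their result depends on the gauge [4]. Rodigast and Schuster computed the corresponding correction to the $\varphi^4$ coupling [5]. Its physical meaning was questioned on the grounds of operator mixing [6] and of field redefinitions [7]. Chang, Hou and Sun [8] extended the calculation to a spontaneously broken U(1) model. They found that the Higgs three- and four-point functions require different counterterms, and concluded that the gravitational renormalization is inconsistent.

The one-loop problem is by now well understood. The divergences are known for general scalar-tensor theories with one field [9] and with an O($N$) multiplet [10]. They have also been studied with covariant effective actions [11,12] and on-shell amplitudes [13]. Beyond one loop, the closest calculations with internal gravitons concern scalars without self-interaction: the two-loop mass divergence [14], the leading logarithms in the mass [15], and the two-loop free energy on a sphere [16]. Self-interacting scalars have been renormalized at two loops on a fixed curved background [17,18], and in flat space with general two-derivative interactions [19,20]. To our knowledge, the two-loop gravitational contribution to the running of a scalar potential has not been obtained.

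We compute it here at order $\kappa^2$, for any potential and any number of fields. The main result is Eq. (31), and its O($N$) form is given in Table I. The one-loop terms follow from Refs. [9,10] and are rederived because the two-loop calculation needs them.

Section II sets up the calculation. Section III treats pure scalar loops and then graviton loops. Section IV checks the result, compares it with Ref. [8] and examines its scheme dependence. Section V concludes.

## II. Framework of calculation

### A. Lagrangian and scheme

We use Euclidean signature, $d=4-2\epsilon$ and $\ell=1/(16\pi^2)$. The Lagrangian is

$$
\mathcal L=\sqrt g\Big(-\frac{2}{\kappa^2}R+L\Big)+\mathcal L_{gf}+\mathcal L_{ghost},\qquad L=\tfrac12(\partial\phi)^2+V(\phi). \tag{1}
$$

Latin subscripts on functions of $\phi^a$ denote field derivatives, and $\phi^a_\mu=\partial_\mu\phi^a$. We abbreviate

$$
\begin{gathered}
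X_{ab}=V_{ab},\qquad Y=V_{aa},\qquad W=V_{abc}V_{abc},\qquad Z=V_aV_{abc}V_{bc},\\
T=\mathrm{tr}(\partial_\mu X\,\partial_\mu X),\qquad A=V_aV_{ab}Y_b,\qquad Q=Y_aV_{abc}\phi^b_\mu\phi^c_\mu .
\end{gathered} \tag{2}
$$

Total derivatives are dropped. The sign $\simeq$ means equality up to terms proportional to the field equation $E_a=V_a-\Box\phi^a$. For example,

$$
Y_a\Box V_a\simeq A+Q,\qquad V_{abcd}V_{cd}\,\phi^a_\mu\phi^b_\mu\simeq -Z-T. \tag{3}
$$

Two redundancies must be removed before beta functions are defined. First, every term $F(\phi)R$, including constant $F$, is removed by a Weyl rescaling. Thus $\kappa$ is not renormalized, and masses are measured in Planck units. Second, terms proportional to $E_a$ are removed by redefining $\phi$.

The remaining couplings are renormalized in the $\overline{\rm MS}$ scheme. The bare Lagrangian and the flow are [21]

$$
L_0=L+\frac{\ell\,C_{11}}{\epsilon}+\ell^2\Big(\frac{C_{22}}{\epsilon^2}+\frac{C_{21}}{\epsilon}\Big),\qquad
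\dot L\equiv\mu\frac{dL}{d\mu}=2\ell\,C_{11}+4\ell^2C_{21}. \tag{4}
$$

A one-loop pole redefinition of $\phi$, acting on a one-loop counterterm, gives only a double pole. Simple poles may therefore be reduced using $\simeq$.

The potential and kinetic term in $L$ may also contain corrections of order $\kappa^2$, such as dimension-six operators. A non-minimal coupling is of this type after the Weyl rescaling. To first order in $\kappa^2$ these corrections run as in flat space, so

$$
\dot L=\dot L_{\rm flat}+\kappa^2\big(\ell\,b_1+\ell^2b_2+\dots\big)+O(\kappa^4). \tag{5}
$$

The function $\dot L_{\rm flat}$ is known through two loops [20]. Our task is to find $b_2$.

### B. Feynman rules

We put $g_{\mu\nu}=\delta_{\mu\nu}+\kappa h_{\mu\nu}$ and shift $\phi\to\phi+\eta$, with $\phi(x)$ an arbitrary background. The gauge-fixing term is

$$
\mathcal L_{gf}=\big(\chi_\mu-\tfrac12\zeta\kappa\,\phi^a_\mu\eta^a\big)^2,\qquad \chi_\mu=\partial_\nu h_{\mu\nu}-\tfrac12\partial_\mu h . \tag{6}
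$$

The derivation needs only $\zeta=0$, the harmonic gauge of Refs. [5,8], in which all counterterms are functionals of $\phi+\eta$. We keep $\zeta$ as a check. The scalar propagator is $G=(-\Box+X)^{-1}$, and

$$
\langle h_{\mu\nu}h_{\rho\sigma}\rangle=P_{\mu\nu\rho\sigma}D,\qquad P_{\mu\nu\rho\sigma}=\delta_{\mu(\rho}\delta_{\sigma)\nu}-\frac{\delta_{\mu\nu}\delta_{\rho\sigma}}{d-2},\qquad D=(-\Box)^{-1}. \tag{7}
$$

A graviton or ghost line that closes on a single vertex is scaleless and has no logarithmic divergence, so it is dropped. A graph of order $\kappa^2$ with scalar external legs then has one graviton line, apart from insertions of the $\zeta^2$ term in (6). Through two loops, this line ends on the vertices

$$
\begin{aligned}
L_1&=\kappa\,h_{\mu\nu}J^a_{\mu\nu}\eta^a, & J^a_{\mu\nu}&=\phi^a_{\mu\nu}+\tfrac12\delta_{\mu\nu}E_a,\\
L_1'&=(1-\zeta)\kappa\,\chi_\mu\phi^a_\mu\eta^a,\\
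L_2&=-\tfrac12\kappa\,h_{\mu\nu}\tau_{\mu\nu}, & \tau_{\mu\nu}&=\partial_\mu\eta\cdot\partial_\nu\eta-\tfrac12\delta_{\mu\nu}\big[(\partial\eta)^2+\eta X\eta\big],\\
L_3&=\tfrac1{12}\kappa\,h\,V_{abc}\eta^a\eta^b\eta^c .
\end{aligned} \tag{8}
$$

Equation (7) gives

$$
\begin{gathered}
j^a_{\mu\nu}\equiv(PJ^a)_{\mu\nu}=\phi^a_{\mu\nu}-\frac{\delta_{\mu\nu}V_a}{d-2},\\
\langle\chi_\mu h_{\rho\sigma}\rangle=\delta_{\mu(\rho}\partial_{\sigma)}D,\qquad
\langle\chi_\mu(x)\chi_\nu(y)\rangle=\tfrac12\delta_{\mu\nu}\delta(x-y).
\end{gathered} \tag{9}
$$

Exchange between two $L_1'$ vertices is therefore local. Together with the $\zeta^2$ term it shifts $X$ by

$$
\delta X_{ab}=\tfrac12(2\zeta-1)\kappa^2\phi^a_\mu\phi^b_\mu . \tag{10}
$$

There are two classes of graphs. If cutting the graviton line disconnects the graph, each part is renormalized by the counterterms of the scalar theory in curved space. Curvature-squared counterterms affect scalar amplitudes only at order $\kappa^4$. Otherwise the graviton lies in a loop, and new counterterms are needed.

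In both classes the graviton joins two stress tensors. A change of linear gauge adds terms containing the divergence of a stress tensor, which is $-E_a\phi^a_\mu$ evaluated on the full field. Such terms are the first-order effect of a change of scalar variables and do not alter on-shell amplitudes. The bare couplings, and hence $b_1$ and $b_2$, are therefore gauge independent.

### C. The basic integral

We write $\mathrm{div}\,\Gamma$ for the pole part of a graph after minimal subtraction of its subdivergences [22]. The counterterm is $-\mathrm{div}\,\Gamma$. It is polynomial in the background vertices and their derivatives, and independent of the infrared regulator. We may therefore expand to the logarithmically divergent term and restrict the last integration to $|k|>M$ [23].

With $\mu=1$, and up to relative corrections $O(\epsilon^2)$,

$$
B(k)\equiv\int_p\frac1{p^2(k-p)^2}=\frac{\ell(1+2\epsilon)}{\epsilon\,(k^2)^{\epsilon}},\qquad
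\int_{|k|>M}\frac{1}{(k^2)^{2+n\epsilon}}=\frac{\ell(1+\epsilon)}{(n+1)\epsilon\,M^{2(n+1)\epsilon}} .
$$

Let $b=b^{(0)}+\epsilon b^{(1)}+\dots$ be a factor belonging to the bubble subgraph, and $f=f^{(0)}+\epsilon f^{(1)}+\dots$ a factor outside it. Then

$$
\begin{aligned}
\mathcal I[f,b]&\equiv\text{pole part of }\ f\int_{|k|>M}\frac{bB(k)-b^{(0)}\ell/\epsilon}{k^4}\\
&=\ell^2\Big[-\frac{f^{(0)}b^{(0)}}{2\epsilon^2}+\frac{f^{(0)}b^{(0)}+f^{(0)}b^{(1)}-f^{(1)}b^{(0)}}{2\epsilon}\Big].
\end{aligned} \tag{11}
$$

For example, the $r^2$ term of the massless sunset with external momentum $r$ has $f=r^2(4-d)/d$ and $b=1$. Its divergence is $-\ell^2r^2/(4\epsilon)$.

A figure-eight graph is a product of two one-loop graphs. Its overall divergence is minus the product of their poles, so it has no simple pole [19]. In our graphs the two loops share at most one Lorentz index, so their contraction introduces no factor of $d$.

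## III. Pure scalar correction and gravitational correction

### A. Pure scalar loops

These counterterms are known [17,18], but we derive the curvature term to fix its scheme. Let $X'=X-R/6$. The one-loop counterterm is $\ell\,\mathrm{tr}X'^2/(4\epsilon)$, up to curvature-squared terms. The figure-eight has divergence $-\ell^2V_{abcd}X'_{ab}X'_{cd}/(8\epsilon^2)$.

For the sunset $-\frac1{12}V_{abc}V_{def}G_{ad}G_{be}G_{cf}$, a conformally flat metric suffices, since the only terms linear in curvature have the form $F(\phi)R$. Rescaling $\eta$ maps the problem to flat space, with $X$ replaced by $X-\xi_cR$, where

$$
\xi_c=\frac{d-2}{4(d-1)}=\frac16-\frac{\epsilon}{18}+\dots
$$

The same rescaling gives the derivative term its conformal completion. Hence

$$
\mathrm{div}\,\Gamma_{\rm sunset}=\tfrac14V_{abc}V_{abd}\,\mathcal I[X_{cd}-\xi_cR\,\delta_{cd},1]+\frac{\ell^2}{48\epsilon}\Big[(\nabla V_{abc})^2+\tfrac16RW\Big]. \tag{12}
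$$

The counterterm linear in curvature is $F_0R$, with

$$
F_0=-\frac{\ell\,Y}{12\epsilon}-\frac{\ell^2}{48\epsilon^2}\big(W+2V_{ab}Y_{ab}\big)+\frac{7\ell^2W}{288\epsilon}. \tag{13}
$$

The last coefficient arises as $\frac1{48}+\frac1{144}-\frac1{288}$.

### B. Graviton loop at one loop

In units of $\kappa^2\ell/(4\epsilon)$, the divergences are:

- $(2\zeta-1)V_a\Box\phi^a$ from $\delta X$;
- $2V_aV_a-2V_a\Box\phi^a-(\Box\phi)^2$ from two $L_1$ vertices;
- $(1-\zeta)\Box\phi^a(\Box\phi^a+V_a)$ from $L_1$ and $L_1'$.

Their sum vanishes on shell:

$$
\mathrm{div}\,\Gamma^{(1)}=\frac{\kappa^2\ell}{4\epsilon}\,E_a\big(2V_a+\zeta\Box\phi^a\big)\simeq0 . \tag{14}
$$

### C. Graviton loops at two loops

One-particle-irreducible graphs containing $L_3$ or the quartic scalar vertex are figure-eights. The others fall into four classes, according to where the graviton ends. Their overall divergences have dimension six, where $V_{abc}$, $X$, $\phi_\mu$ and $J$ have dimensions 1, 2, 2 and 3.

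**(i) Both ends on $L_1$ or $L_1'$.** These are insertions on one line of the scalar sunset. A graph with at least one $L_1$ carries background factors of dimension at least seven, so it has no overall divergence. Only $\delta X$ remains. Since $V_{abc}\phi^c_\mu=\partial_\mu X_{ab}$,

$$
\mathrm{div}\,\Gamma_{\rm i}=\tfrac18(2\zeta-1)\kappa^2\,T\,\mathcal I[1,1]. \tag{15}
$$

**(ii) Ends on $L_1'$ and $L_2$.** Define $\Pi^{cd}_{\mu\nu}(x,z)=\langle\tau_{\mu\nu}(x)\,\eta^c\eta^d(z)\rangle$. By (9),

$$
\Gamma_{\rm ii}=-\tfrac14(1-\zeta)\kappa^2\int_{w,x,z}\phi^a_\mu(w)\,D(w-x)\,G_{ab}(w,z)\,V_{bcd}(z)\,\partial_\nu\Pi^{cd}_{\mu\nu}(x,z). \tag{16}
$$

We use the identity

$$
\partial_\nu\tau_{\mu\nu}=\partial_\mu\eta\cdot(\Box-X)\eta-\tfrac12\eta(\partial_\mu X)\eta .
$$

The first term cancels a propagator and leaves a figure-eight. The second gives $\frac14(1-\zeta)\kappa^2T\,\mathcal I[1,1]$. Apart from the figure-eight, the gauge parameter cancels:

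$$
\mathrm{div}(\Gamma_{\rm i}+\Gamma_{\rm ii})=\tfrac18\kappa^2T\,\mathcal I[1,1]=\kappa^2\ell^2\,T\Big(-\frac1{16\epsilon^2}+\frac1{16\epsilon}\Big). \tag{17}
$$

**(iii) Ends on $L_1$ and $L_2$.** This graph is

$$
\Gamma_{\rm iii}=-\tfrac14\kappa^2\int_{w,x,z} j^a_{\mu\nu}(w)\,D(w-x)\,G_{ab}(w,z)\,V_{bcd}(z)\,\Pi^{cd}_{\mu\nu}(x,z).
$$

Its only divergent subgraph is $\Pi$, since the other loops contain three propagators and at most one power of the loop momentum. The overall divergence involves either one $X$ or two derivatives, so $X$ can be taken constant. With $q=k-p$,

$$
\Pi_{\mu\nu}(k)=\int_p\frac{-2p_{(\mu}q_{\nu)}+\delta_{\mu\nu}(p\cdot q-X)}{(p^2+X)(q^2+X)} .
$$

Contracting with $k_\nu$ gives odd tadpole integrals, so $\Pi$ is transverse and is fixed by its trace. Using $k^2\int_p (p^4q^2)^{-1}=-(d-3)B$, we find to first order in $X$

$$
\Pi^{cd}_{\mu\nu}=\big(\delta_{\mu\nu}-\hat k_\mu\hat k_\nu\big)B(k)\big[2\xi_ck^2\delta^{cd}+(d-4)X_{cd}\big]. \tag{18}
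$$

Route the external momentum $r$ through $G_{ab}$. The relevant term in its expansion is $[4(\hat k\cdot r)^2-r^2-X]/k^4$. Averaging over the direction of $k$ gives

$$
\mathrm{div}\,\Gamma_{\rm iii}=-\tfrac14\kappa^2\Big\{\mathcal I\Big[\tfrac{d-1}{d}\,j^a_{\mu\mu}V_{abc}V_{bc},\;d-4\Big]+\mathcal I[f,2\xi_c]\Big\}, \tag{19}
$$

where

$$
\begin{aligned}
f&=-\frac{d-1}{d}\,j^a_{\mu\mu}V_{ab}Y_b+Y_a\Box\Big[\frac{(d-1)(d-2)}{d(d+2)}\Box\phi^a-\frac{(d-1)(d-4)}{d(d-2)}V_a\Big]\\
&\simeq\Big(1+\frac76\epsilon\Big)A+\Big(\frac14+\frac{13}{24}\epsilon\Big)Q+O(\epsilon^2).
\end{aligned} \tag{20}
$$

We used $j^a_{\mu\mu}\simeq-2V_a/(d-2)$ and Eq. (3). Equation (11) now yields

$$
\mathrm{div}\,\Gamma_{\rm iii}\simeq\kappa^2\ell^2\Big[\frac{4A+Q}{96\epsilon^2}+\frac1\epsilon\Big(-\frac3{16}Z+\frac1{48}A+\frac1{64}Q\Big)\Big]. \tag{21}
$$

**(iv) Both ends on $L_2$.** Here $\Gamma_{\rm iv}=-\frac18\kappa^2\int D\,\langle\tau P\tau'\rangle$, where the prime marks the second vertex. Put $t_{\mu\nu}=\partial_\mu\eta\cdot\partial_\nu\eta$, $t=t_{\mu\mu}$ and $u=\frac12\eta X\eta$. Then

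$$
\tau P\tau'=t_{\mu\nu}t'_{\mu\nu}-\tfrac12tt'-ut'-tu'-\frac{2d}{d-2}\,uu' . \tag{22}
$$

The first two terms multiply the propagators $G(p,p')G(q,q')$ by a polynomial in the momenta. With $k=p+q=p'+q'$ and $r=p-p'$, it is

$$
\begin{aligned}
&(p\cdot p')(q\cdot q')+(p\cdot q')(q\cdot p')-(p\cdot q)(p'\cdot q')\\
&\qquad=\tfrac12\big(p^2q^2+p'^2q'^2\big)-\tfrac12r^2\big(p^2+q^2+p'^2+q'^2-k^2-r^2\big).
\end{aligned} \tag{23}
$$

We use $-\Box G=\delta-XG$. The delta functions produce graviton tadpoles and drop out. For the $ut'$ terms we also use $t=\frac12\Box\eta^2-\eta\cdot\Box\eta$. Define

$$
\mathcal S[U,U']=\int_{x,y}D(x-y)\,\mathrm{tr}\big[U(x)G(x,y)U'(y)G(y,x)\big].
$$

The graph reduces to

$$
\Gamma_{\rm iv}=-\frac{\kappa^2}{8}\Big\{\mathcal S[X^2,1]+\frac{d-4}{d-2}\,\mathcal S[X,X]+\int_x\mathrm{tr}\big[XG(x,x)^2\big]+\mathcal R\Big\}, \tag{24}
$$

where $\mathcal R$ comes from the last term of (23). The counterterm for the loop formed by the two scalar lines is polynomial in $k$, so it gives another vanishing graviton tadpole. The remaining subgraphs contain the graviton line, and therefore contain the factor $(d-4)/(d-2)$.

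The first three terms of (24) have divergences

$$
-2\,\mathrm{tr}X^3\,\mathcal I[1,1],\qquad -2\,\mathrm{tr}X^3\,\mathcal I[1,-\epsilon],\qquad -\frac{\ell^2}{\epsilon^2}\mathrm{tr}X^3,
$$

which sum to zero. Their derivative terms are either finite or total derivatives.

In $\mathcal R$, the momentum $r$ vanishes unless each scalar line carries an insertion of $X$. Only the term with exactly one insertion on each line has an overall divergence. It equals $-\frac12T$ times

$$
\int_{p,q}\frac{p^2+q^2+p'^2+q'^2-k^2-r^2}{k^2p^2q^2p'^2q'^2}.
$$

Each of the first four terms gives $\mathcal I[1,1]$. The fifth is minus a product of two bubbles and gives $+\ell^2/\epsilon^2$. The last is finite. Thus

$$
\mathrm{div}\,\Gamma_{\rm iv}=\kappa^2\ell^2\,T\Big(-\frac1{16\epsilon^2}+\frac1{8\epsilon}\Big). \tag{25}
$$

Adding (17), (21) and (25), and reversing the sign, gives the graviton-loop counterterm apart from figure-eights:

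$$
\kappa^2\ell^2\Big\{\frac1{\epsilon^2}\Big[\frac T8-\frac A{24}-\frac Q{96}\Big]+\frac1\epsilon\Big[\frac3{16}(Z-T)-\frac A{48}-\frac Q{64}\Big]\Big\}. \tag{26}
$$

### D. The two-loop flow

It remains to remove $F_0R$. Trading such a term for contact interactions is standard (see, e.g., Ref. [24]), but at two loops it must be done in $d$ dimensions. The rescaling

$$
g_{\mu\nu}\to\big(1-\tfrac12\kappa^2F_0\big)^{-2/(d-2)}g_{\mu\nu}
$$

adds to the bare Lagrangian

$$
\kappa^2\Big[\tfrac14F_0(\partial\phi)^2+\frac{d}{2(d-2)}F_0\Big(V+\frac{\ell}{4\epsilon}\mathrm{tr}X^2\Big)+\frac{d-1}{2(d-2)}(\partial F_0)^2\Big]. \tag{27}
$$

The two fractions equal $1+\epsilon/2$ and $3/4+\epsilon/4$, up to $O(\epsilon^2)$. By (13), the two-loop simple pole of (27) is $\kappa^2\ell^2/\epsilon$ times

$$
\frac7{1152}W(\partial\phi)^2+\frac1{72}WV-\frac1{48}V_{ab}Y_{ab}V-\frac1{96}Y\,\mathrm{tr}X^2+\frac1{576}(\partial Y)^2 . \tag{28}
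$$

Equation (27) also contains the finite one-loop term $-\kappa^2\ell\,YV/24$. To restore minimal subtraction we absorb it into the renormalized potential. This replaces $V$ by $V+\kappa^2\ell\,YV/24$ in the counterterm $\ell\,\mathrm{tr}X^2/(4\epsilon)$, and adds to the simple pole

$$
\frac1{48}\big(V_{ab}Y_{ab}V+2A+Y\,\mathrm{tr}X^2\big). \tag{29}
$$

The other nonsingular terms are absorbed in the same way and change no pole through two loops.

From (4), (14) and (27), the one-loop coefficient is

$$
b_1\simeq-\frac1{24}Y\big[(\partial\phi)^2+4V\big]. \tag{30}
$$

The two-loop coefficient is four times the sum of the simple poles in (26), (28) and (29):

$$
\boxed{\;\begin{aligned}
b_2\simeq{}&\frac34(Z-T)+\frac1{12}A-\frac1{16}Q+\frac1{144}(\partial Y)^2\\
&+\frac1{24}Y\,\mathrm{tr}X^2+W\Big[\frac7{288}(\partial\phi)^2+\frac1{18}V\Big].
\end{aligned}\;} \tag{31}
$$

No assumption on the form of $V$ has been used. For one field,

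$$
b_2\simeq\frac56V'V''V'''+\frac1{24}V''^3+\frac1{18}VV'''^2-\frac{25}{32}V'''^2(\partial\phi)^2 . \tag{32}
$$

### E. The O($N$) model

Let $\rho=\phi^a\phi^a$. In the operator basis of Ref. [20], the Euclidean Lagrangian is

$$
L=\tfrac12(\partial\phi)^2+\Lambda+\tfrac12m^2\rho+\tfrac14\lambda\rho^2+C_E\,\rho(\partial\phi)^2-C_1\rho^3, \tag{33}
$$

with $C_E$ and $C_1$ of order $\kappa^2$. Put $n=N+2$, $s=m^2+\lambda\rho$ and $\Sigma=(\phi\cdot\partial\phi)^2$. Then

$$
\begin{aligned}
Y&=Nm^2+n\lambda\rho, & \mathrm{tr}X^2&=Nm^4+2n\lambda m^2\rho+(N+8)\lambda^2\rho^2,\\
W&=12n\lambda^2\rho, & Z&=2\lambda s\rho\,[nm^2+(N+8)\lambda\rho],\\
A&=2n\lambda s\rho\,(m^2+3\lambda\rho), & T&=4\lambda^2[(N+6)\Sigma+2\rho(\partial\phi)^2],\\
(\partial Y)^2&=4n^2\lambda^2\Sigma, & Q&=4n\lambda^2[2\Sigma+\rho(\partial\phi)^2].
\end{aligned} \tag{34}
$$

Two relations reduce (30) and (31) to the basis (33):

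$$
(\partial\phi)^2\simeq-s\rho,\qquad 2\Sigma+\rho(\partial\phi)^2\simeq-s\rho^2 .
$$

The result is Table I. Adding it to the flat-space beta functions, Eqs. (4.8)–(4.12) of Ref. [20], gives the complete two-loop flow of the scalar sector at order $\kappa^2$.

**Table I.** Gravitational terms in the beta functions of the O($N$) model.

| | coefficient of $\kappa^2\ell$ | coefficient of $\kappa^2\ell^2$ |
|---|---|---|
| $\dot\Lambda$ | $-\frac N6m^2\Lambda$ | $\frac{N^2}{24}m^6$ |
| $\dot m^2$ | $-\frac N{12}m^4-\frac{N+2}3\lambda\Lambda$ | $\frac{(N+2)(3N+40)}{12}\lambda m^4+\frac{4(N+2)}3\lambda^2\Lambda$ |
| $\dot\lambda$ | $-\frac{N+2}3\lambda m^2$ | $\frac{4N^2+229N+964}{9}\lambda^2m^2$ |
| $\dot C_E$ | $-\frac{N+2}{24}\lambda$ | $\frac{(N+2)(127-N)}{72}\lambda^2$ |
| $\dot C_1$ | $\frac{N+2}{24}\lambda^2$ | $-\frac{N^2+154N+844}{36}\lambda^3$ |

The model of Ref. [8] has $N=2$ and $V=\frac14\lambda(\rho-v^2)^2$, with their coupling equal to $2\lambda$. In this case

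$$
\dot\lambda\big|_{\rm grav}=\kappa^2v^2\Big[\frac43\frac{\lambda^2}{16\pi^2}-\frac{1438}{9}\frac{\lambda^3}{(16\pi^2)^2}\Big]. \tag{35}
$$

## IV. Comparison and Discussion

### A. Check of the double poles

Finiteness of the flow requires $C_{22}$ to equal half the variation of $C_{11}$ under $L\to L+C_{11}$ [21]. We did not use this condition above, so it tests the graphs and their relative weights.

Consider a perturbation $\delta L=\sigma(\phi)(\partial\phi)^2+\delta V$. Expanding it to second order in $\eta$ and using $\mathrm{div}\,G(x,x)=-\ell X/\epsilon$, we find that the flat-space $C_{11}$ changes by

$$
\mathcal D=\tfrac12V_{ab}\,\delta V_{ab}-\sigma\,\mathrm{tr}X^2-\tfrac12\partial_\mu\sigma\,\partial_\mu Y+\sigma_aV_{abc}\phi^b_\mu\phi^c_\mu+\tfrac12\sigma_{ab}V_{ab}(\partial\phi)^2 . \tag{36}
$$

With $C_{11}=\frac14\mathrm{tr}X^2+\frac12\kappa^2b_1$, the predicted $\kappa^2$ term of $C_{22}$ is

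$$
-\frac A{24}-\frac Q{96}+\frac{(\partial Y)^2}{192}-\frac{Y\,\mathrm{tr}X^2}{48}-\frac{(W+2V_{ab}Y_{ab})\big[(\partial\phi)^2+4V\big]}{192}. \tag{37}
$$

In the direct calculation, (27) supplies the last three terms. Equation (26) supplies the first two, together with an extra $T/8$. The figure-eights from the quartic vertex, from $L_3$ and from class (ii) give, respectively,

$$
\begin{aligned}
&\frac{2\zeta-1}{8}V_{abcd}V_{cd}\phi^a_\mu\phi^b_\mu+\frac14\Big[j^a_{\mu\mu}-\frac{1-\zeta}{2}\Box\phi^a\Big]V_{abc}V_{bc}-\frac{1-\zeta}{4}T\\
&\qquad\simeq-\frac T8-\frac{2+\zeta}{8}Z ,
\end{aligned} \tag{38}
$$

with $j^a$ evaluated at $d=4$. Finally, the counterterm for (14) is removed using the bare field equation $E_a=-\ell V_{abc}V_{bc}/(2\epsilon)$. This adds $(2+\zeta)Z/8$. All extra terms cancel, and (37) holds for every $\zeta$.

### B. The broken phase

At $\zeta=0$, Eq. (14) becomes

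$$
\mathrm{div}\,\Gamma^{(1)}=\frac{\kappa^2\ell}{2\epsilon}\big(V_aV_a+V_{ab}\phi^a_\mu\phi^b_\mu\big).
$$

For $V=\frac14\lambda w^2$ with $w=\rho-v^2$, we have $V_aV_a=\lambda^2(v^2w^2+w^3)$. Along the Higgs direction $w=2vH+H^2$, so

$$
\begin{aligned}
v^2w^2&=4v^4H^2+4v^3H^3+v^2H^4,\\
w^3&=8v^3H^3+12v^2H^4+6vH^5+H^6 .
\end{aligned} \tag{39}
$$

Relative to the first line, the two-, three- and four-point divergences are in the ratio $1:3:13$. These are exactly the values required in Ref. [8] for $-(\delta_\lambda+2\delta_v)$, $-(\delta_\lambda+\delta_v)$ and $-\delta_\lambda$, in units of $\kappa^2\ell\,m_H^2/\epsilon$.

The divergences found there are thus reproduced, and the contradiction comes from omitting the counterterm $w^3$. Once it is included, all three conditions give $\delta_\lambda=-1$ and $\delta_v=0$ in the same units. The need for this operator is implicit in the general one-loop results [9,10].

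The renormalization remains consistent at two loops. Our counterterms were obtained for an arbitrary background and are built from $V$ by contracting indices. They are therefore O($N$)-invariant polynomials of dimension at most six, for either sign of $m^2$. Expanding them about the vacuum renormalizes all Higgs and Goldstone vertices at once.

### C. Scheme dependence

In view of Refs. [6,7], it matters whether the new term can be defined away. Field redefinitions have already been factored out, but finite redefinitions of the couplings remain.

Consider $L\to L+\kappa^2\ell\Delta$, where $\Delta$ is a polynomial in $V$, its derivatives and the derivatives of $\phi$, with numerical coefficients that are the same for all $V$ and $N$. Dimension and loop counting leave three possibilities up to $\simeq$. Each changes $b_2$ by the variation of $\Delta$ under $\delta V=\frac12\mathrm{tr}X^2$, minus $2\mathcal D$ evaluated on $\delta L=\Delta$:

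$$
\begin{aligned}
\Delta=V_aV_a:&\quad -2\,\mathrm{tr}X^3,\\
\Delta=YV:&\quad WV-\tfrac12Y\,\mathrm{tr}X^2-2A,\\
\Delta=Y(\partial\phi)^2:&\quad W(\partial\phi)^2+2Y\,\mathrm{tr}X^2+(\partial Y)^2-2Q .
\end{aligned} \tag{40}
$$

The other one-loop redefinitions are of order $\kappa^0$ or are linear in the $O(\kappa^2)$ couplings. They act through $b_1$ and produce only terms containing $W$, $Y$ or derivatives of $Y$.

None of these changes contains $Z$ or $T$. For general $V$, the only on-shell identity involving $Z$ or $T$ is the second one in (3), and its left side does not occur in any of the changes. The term $\frac34(Z-T)$ is therefore the same in all such schemes. By (26), it comes entirely from graviton loops.

## V. Conclusion

We have obtained the two-loop renormalization group flow of a general scalar potential coupled to Einstein gravity, at first order in $G_N$. The one-loop gravitational running at this order comes entirely from the curvature counterterm of the scalar theory. Graviton loops first contribute at two loops, where they give the scheme-independent term $\frac34\kappa^2(Z-T)/(16\pi^2)^2$. For the O($N$) model, the flow closes on operators of dimension at most six and applies in both phases.

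The case $N=4$ gives the pure scalar part of the two-loop gravitational correction to the Standard Model Higgs sector. It is far too small to measure, since $\kappa^2v^2\approx4\times10^{-32}$. Yukawa and gauge interactions, and terms of order $\kappa^4$, have not been computed here.
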